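\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\na}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Crit}{Linearity Criterion}
\newtheorem{lemma}{Lemma}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\noindent}

\title{Locally Linear Groups of Polynomial Automorphisms of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

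\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any field. Among the subgroups of $\Aut\na^2_K$ which contain all automorphisms of jacobian one fixing the origin, we determine those which are locally linear.

In characteristic $p$, the group $\Aut\na^2_K$ has a nonlinear finitely generated subgroup unless $K$ is algebraic over $\F_p$. This settles a question left open by Mathieu. However, every finitely generated subgroup with a fixed point is linear. In characteristic zero, local linearity is lost as soon as one allows either the translations or one jacobian of infinite order. We also extend Mathieu's representations of the groups generated in bounded degree, and his second linearity criterion, to all characteristics.
\end{abstract}

\noindent{\it Summary}

Introduction

1. Definitions and Preliminaries

2. A Nonlinear f.g. Subgroup in Characteristic $p$

3. A Nonlinear f.g. Subgroup of $\SAut\na^2_K$ in Characteristic Zero

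4. A Faithful Representation of $\SAut_0^{<n}\na^2_K$

5. Local Linearity of $\Aut_0\na^2_K$ in Characteristic $p$

6. Linearity of $\Aut_S\na^2_K$

7. Jacobians of Infinite Order

8. The Classification

\section*{Introduction}

Throughout, $K$ is a field and $\Aut\na^2_K$ is the group of polynomial automorphisms of the plane over $K$.

\sub{0.1 General Introduction}
We call a group {\it linear} if it embeds in $\GL(n,L)$ for some $n$ and some field $L$, and {\it linear over a ring} if $L$ is allowed to be a commutative ring. It is {\it locally linear} if its finitely generated (f.g.) subgroups are linear.

Let $\SAut\na^2_K$ be the group of automorphisms of jacobian one, let $\Aut_0\na^2_K$ be the stabilizer of the origin, and let $\SAut_0\na^2_K$ be their intersection. For a subgroup $S\subset\GL(2,K)$, let $\Aut_S\na^2_K$ consist of the elements of $\Aut_0\na^2_K$ whose differential at the origin lies in $S$.

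Cornulier \cite{Co} showed that $\Aut\na^2_{\mathbb C}$ is not linear, and asked whether it is locally linear. By \cite{EE}, the group $\SAut\na^2_{\mathbb C}$ has no nontrivial finite-dimensional representation. Mathieu \cite{M} answered Cornulier's question: in characteristic zero, $\Aut_0\na^2_K$ is not locally linear, whereas $\SAut_0\na^2_K$ is. He also proved that $\Aut\na^2_K$ is linear for $K$ finite, and he left open the existence of nonlinear f.g. subgroups in characteristic $p$. Our main result decides local linearity for all the intermediate groups, over all fields.

\begin{ThA}
Let $G$ be a group with $\SAut_0\na^2_K\subset G\subset\Aut\na^2_K$. Then $G$ is locally linear in the following cases:

(i) $K$ is algebraic over a finite field;

(ii) $\ch K=p>0$ and $G$ fixes the origin;

(iii) $\ch K=0$, $G$ fixes the origin, and the jacobians of its elements are roots of unity.

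\noindent In every other case, $G$ has a f.g. subgroup which is not linear over any ring.
\end{ThA}

Cases (i) and (iii) follow from \cite{M}. The example of \cite{M} is the Wehrfritz--Dru\c tu--Sapir group \cite{We,DS}, and it relies on the homothety of ratio $2$. Case (ii) shows that no example with a fixed point exists in characteristic $p$. The following examples use translations instead.

\begin{ThB}
The following subgroups of $\SAut\na^2_K$ are not linear over any ring.

(B.1) For $\ch K=p$ and $r\in K$ transcendental over $\F_p$, the group generated by
$$(x+r,y),\quad (x,y+rx),\quad (x,y+r^2x),\quad (x+ry^p,y).$$

(B.2) For $\ch K=0$ and $r\in K^*$, the group generated by
$$(x+r,y),\quad (x,y+r),\quad (x,y+rx^2),\quad (x+ry^2,y).$$
\end{ThB}

Assertion B.1 answers Mathieu's question, and B.2 with $r=1$ gives an example defined over $\Z$. Theorem B of \cite{M} states that the congruence subgroups of $\Aut\na^3_K$ are not linear. In fact they are not locally linear, even for $K$ finite.

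\begin{Cor}
Let $\mathbf m\subset K[x,y,z]$ be an ideal of finite codimension. Some f.g. group of tame automorphisms of $\na^3_K$, all congruent to the identity modulo $\mathbf m$, is not linear over any ring.
\end{Cor}

For $n\geq3$, let $\SAut_0^{<n}\na^2_K$ be the group generated by the elements of $\SAut_0\na^2_K$ of degree $<n$. The positive half of Theorem A comes from

\begin{ThC}
(C.1) If $\ch K=p$, the group $\Aut_0\na^2_K$ is locally linear.

(C.2) For any field $K$, the group $\SAut_0^{<n}\na^2_K$ is linear over $K(t)$.
\end{ThC}

In characteristic zero, C.2 is due to Mathieu, whose proof uses exponentials.

We finally consider the groups $\Aut_S\na^2_K$ with $S\subset\SL(2,K)$. For $\delta\in\P^1_K$, let $\Lambda_\delta\subset K^*$ be the group of eigenvalues of the stabilizer $S_\delta$. As in \cite{M}, a group $\Lambda\subset K^*$ is {\it good} if its multiplicatively independent families are algebraically independent over the prime field, and $d(\Lambda)$ is the number of distinct orders of roots of unity in $\Lambda$.

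\begin{ThD}
Let $S\subset\SL(2,K)$. Assume that either

(a) the roots of unity lying in the groups $\Lambda_\delta$ have bounded order, or

(b) $\ch K=0$, and the primes can be coloured with finitely many colours so that no $\Lambda_\delta$ has an element of order $qq'$ with $q\neq q'$ primes of the same colour.

\noindent Then $\Aut_S\na^2_K$ is linear iff every $\Lambda_\delta$ is good and $\sup_\delta d(\Lambda_\delta)<\infty$.
\end{ThD}

The necessity is Mathieu's Nonlinearity Criterion \cite[8.4]{M}. He proved the sufficiency under (a) in characteristic zero. In characteristic $p$, he proved it when the $\Lambda_\delta$ are torsion-free or $S$ is defined over a f.g. ring. Theorem D settles the problem for all $S\subset\SL(2,K)$ over any field with finitely many roots of unity, such as $\F_p(t)$ or $\F_p((t))$. We do not have a complete criterion when (a) and (b) both fail, or when $S\not\subset\SL(2,K)$.

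\sub{0.2 About the proofs}
The three nonlinearity proofs use different obstructions. In B.1, the operators acting on the translations generate a free algebra, whereas linearity would impose a polynomial identity. In B.2, the translations would act on $\End V$ by polynomials of unbounded degree. In Section 7, a rigidity argument in the spirit of Borel and Tits \cite{BT} splits a representation into commuting pieces, and the obstruction of \cite{We,DS} applies to each piece.

The representations are built on Mathieu's decomposition of $\Aut_S\na^2_K$ as a mixed product. Their faithfulness is read from leading coefficients, as in \cite[Section 6]{M}; see \cite{Sh,DT} for similar arguments about amalgams. The comparison of characters through field embeddings also comes from \cite{M}. The key to C.1 is Lemma \ref{balance}: in characteristic $p$, some product of field embeddings is trivial on any given f.g. subgroup of $K^*$.

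\section{Definitions and Preliminaries}

\sub{1.1 The groups $\Gamma(S,P,J)$}
Set $U=K^2$ and $\omega(u,v)=\det(u,v)$. For $u\in U\setminus\{0\}$, $j\geq2$ and $c\in K$, let $e_j(u,c)$ be the automorphism $v\mapsto v+c\,\omega(u,v)^ju$. For $\lambda\in K^*$ and $s\in\GL(2,K)$, we have
\begin{equation}\label{rel}
e_j(\lambda u,c)=e_j(u,\lambda^{j+1}c),\qquad s\,e_j(u,c)s^{-1}=e_j(su,\det(s)^{-j}c).
\end{equation}
For $\delta=Ku$, the groups $E_{\delta,j}=\{e_j(u,c)\mid c\in K\}$ generate their direct sum $E_\delta$. Van der Kulk's theorem \cite{vdK} implies that
$$\Aut_S\na^2_K=S\ltimes *_{\delta\in\P^1_K}E_\delta,$$
see \cite[2.7]{M}. Given an $S$-stable set $P\subset\P^1_K$ and $J\subset\{2,3,\dots\}$, consider the subgroup
$$\Gamma(S,P,J)=S\ltimes *_{\delta\in P}E_{\delta,J},\quad\text{where } E_{\delta,J}=\oplus_{j\in J}E_{\delta,j}.$$
In any characteristic, the degree of a reduced word is the product of the degrees of its letters. Hence, as in \cite[6.2]{M},
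$$\SAut_0^{<n}\na^2_K=\Gamma(\SL(2,K),\P^1_K,\{2,\dots,n-1\}).$$

For $s\in S_\delta$, let $b=b(s)$ and $a=a(s)$ be the eigenvalues of $s$ on $\delta$ and on $U/\delta$. By (\ref{rel}), $S_\delta$ acts on $E_{\delta,j}\simeq K$ by the character
$$\chi_j=ba^{-j}.$$

\sub{1.2 Residual representations}
Let $\Gamma\subset\GL(n,A)$ be a f.g. group, where $A$ is a commutative ring. We can assume that $A$ is f.g., hence noetherian. Its finitely many minimal primes provide representations $\rho_i:\Gamma\to\GL(n,L_i)$ over algebraically closed fields, which we call the {\it residual representations}. The nilradical $\mathbf n$ of $A$ is nilpotent. Therefore
$$\cap_i\Ker\rho_i=\Gamma\cap(1+M_n(\mathbf n))$$
is a nilpotent normal subgroup of $\Gamma$.

\sub{1.3 Unipotent parts}
Let $\rho:\Gamma\to\GL(V)$ be a finite-dimensional representation over an algebraically closed field $L$, and let $\rho(g)=\rho(g)_s\rho(g)_u$ be the Jordan decomposition.

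\begin{lemma}\label{weights}
Let $E\subset\Gamma$ be a commutative subgroup normalized by a subgroup $H$. For all $h$ in some finite index subgroup of $H$ and all $e\in E$, we have $\rho(heh^{-1})_s=\rho(e)_s$. In particular $\rho(heh^{-1}e^{-1})$ is unipotent.
\end{lemma}

\begin{proof}
The group $H$ permutes the finitely many generalized weights of $E$ in $V$. Take the kernel of this action.
\end{proof}

If $\ch L=0$, we set $\ell(g)=\log\rho(g)_u$. The map $\ell$ is additive on each commutative subgroup, and $\ell(hgh^{-1})=\Ad\rho(h)\,\ell(g)$.

\section{A Nonlinear f.g. Subgroup in Characteristic $p$}

\sub{2.1 A polynomial identity}
Let $s_N(a_1,\dots,a_N)=\sum_\pi\mathrm{sgn}(\pi)\,a_{\pi(1)}\cdots a_{\pi(N)}$ be the standard polynomial. Call a $\Z[\Gamma]$-module {\it small} if, for some $N$, it is killed by $s_N(a_1,\dots,a_N)$ for all $a_i\in\Z[\Gamma]$. The same then holds for every larger $N$.

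Subquotients of small modules are small. Since $s_N$ is alternating, finite modules are small. If $A$ is a commutative ring and $\Gamma$ acts on $M_n(A)$ by conjugation through $\GL(n,A)$, then $M_n(A)$ is small, because $\End_AM_n(A)$ is spanned over $A$ by $n^4$ elements.

\begin{lemma}\label{PI}
Let $\Gamma$ be a f.g. group which is linear over a ring, and let $T$ be a normal elementary abelian $p$-subgroup. There are $N$ and $m$ such that $s_N(a_1,\dots,a_N)^m$ kills $T$ for all $a_i\in\Z[\Gamma]$.
\end{lemma}

\begin{proof}
It suffices to show that $T$ has a finite filtration with small quotients. This property passes to submodules and to extensions. We use the notation of 1.2.

The groups $T\cap(1+M_n(\mathbf n^k))$, for $k\geq1$, form a finite filtration of $T\cap(\cap_i\Ker\rho_i)$. Its quotients embed in $M_n(\mathbf n^k)/M_n(\mathbf n^{k+1})$, so they are small. It remains to treat each $T_i=\rho_i(T)$.

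If $\ch L_i\neq p$, then $T_i$ is diagonalizable, hence finite. Otherwise, the matrices $\tau-1$, for $\tau\in T_i$, commute and are nilpotent. They generate a $\Gamma$-stable nilpotent algebra $I$. The groups $T_i\cap(1+I^k)$ filter $T_i$, and the quotients embed in the small modules $I^k/I^{k+1}$.
\end{proof}

\sub{2.2 Proof of Theorem B.1}
Let $\Gamma$ be the group of the statement and let $T\subset K^2$ be its subgroup of translations. Set $u_i=(x,y+r^ix)$ for $i=1,2$, and $g=(x+ry^p,y)$. These three maps are additive. Hence they normalize $T$, and they act on it by evaluation. Thus $T$ is a normal elementary abelian $p$-subgroup, and it contains $(r,0)$.

Set $a_i=(g-1)(u_i-1)\in\Z[\Gamma]$. We have $a_i(x,0)=(r^{1+pi}x^p,0)$, and so
$$a_{i_1}\cdots a_{i_l}(r,0)=(r^e,0),\quad\text{where } e=(1+p+\dots+p^l)+\textstyle\sum_{k=1}^l i_kp^k.$$
Since $i_k\in\{1,2\}$, distinct words of the same length give distinct exponents $e$. As $r$ is transcendental, they send $(r,0)$ to $\F_p$-linearly independent vectors.

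For any $N$ and $m$, the element $s_N(a_1a_2,a_1^2a_2,\dots,a_1^Na_2)^m$ is a signed sum of distinct words of the same length. Therefore it does not kill $(r,0)$. By Lemma \ref{PI}, $\Gamma$ is not linear over a ring. \qed

\section{A Nonlinear f.g. Subgroup of $\SAut\na^2_K$ in Characteristic Zero}

In this section $\ch K=0$ and $\Gamma$ is the group of Theorem B.2. Set $g_1=(x,y+rx^2)$ and $g_2=(x+ry^2,y)$. Let $\tau_v$ be the translation by $v=(v_1,v_2)$, and set
$$T=\{v\in K^2\mid\tau_v\in\Gamma\},\qquad W=\Q T.$$

\sub{3.1 Some vector fields}
Set $\theta_1=rx^2\partial_y$, $\theta_2=ry^2\partial_x$ and $\xi_k=(\ad[\theta_1,\theta_2])^k\theta_1$. We view vector fields as maps $K^2\to K^2$. Up to nonzero scalars, $\theta_1$ and $\theta_2$ have hamiltonians $x^3$ and $y^3$. We have
$$\{x^3,y^3\}=9x^2y^2,\qquad\{x^2y^2,x^{k+3}y^k\}=-6x^{k+4}y^{k+1}.$$
So $\xi_k$ is a nonzero multiple of $kx^{k+3}y^{k-1}\partial_x-(k+3)x^{k+2}y^k\partial_y$. It has degree $2k+2$, and for $k\geq1$ both coordinates of $\xi_k(r,r)$ are nonzero.

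\begin{lemma}\label{symbol}
Let $\rho:\Gamma\to\GL(V)$ be a representation of dimension $n$ over an algebraically closed field $L$. For $k\geq n$, the kernel of $\rho$ contains the translation by some nonzero integer multiple of $\xi_k(r,r)$.
\end{lemma}

\begin{proof}
{\it Step 1: unipotent translations.} Let $E$ be the group of polynomials $f$ of degree $\leq2$ such that $(x,y+f(x))\in\Gamma$. We view it as a subgroup of $\Gamma$. Conjugation by $\tau_v^{-1}$ sends $f(x)$ to $f(x+v_1)$.

Take two successive differences of $rx^2$. By Lemma \ref{weights}, there is $m\geq1$ such that, for all $v,v'\in T$, the translation by $(0,2mrv_1v_1')$ lies in $\Gamma$ and has a unipotent image. The symmetric statement holds for $(2mrv_2v_2',0)$. Let $W_0\subset W$ be the $\Q$-span of all these vectors. Each element of $W_0$ has a nonzero multiple $w\in T$ with $\rho(\tau_w)$ unipotent.

The fields $\theta_1,\theta_2$ map $W$ into $W_0$. If a polynomial field $\theta$ has this property, so does its derivative $\partial_w\theta$ along any $w\in W$. Hence the property is stable under brackets, and $\xi_k(W)\subset W_0$.

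If $\ch L>0$, unipotent elements have finite order and the lemma follows. Assume now that $\ch L=0$, and extend $\ell$ linearly to $W$ and to $\Q E$. It remains to show that $\ell\circ\xi_k$ vanishes on $W$.

\smallskip\noindent
{\it Step 2: symbols.} For $A\in\End V$ and $v\in W$, set
$$A(v)=\exp(-\ad\ell(v))A.$$
This is a polynomial map of degree $\leq2n-2$ on the $\Q$-vector space $W$. Since $\ell(W)$ is commutative, we have $[\ell(w),A(v)]=-\partial_wA(v)$.

Let $\theta$ be a homogeneous vector field of degree $d\geq1$ mapping $W$ into $W_0$. We say that $A$ {\it has symbol} $\theta$ if $A(v)-\ell(\theta(v))$ has degree $<d$.

For $v\in T$, the operator $\Ad\rho(\tau_v)$ is unipotent on the span of $\ell(E)$. There it coincides with its unipotent part $\exp\ad\ell(v)$. Hence, for $A=\ell(g_1)$,
$$A(v)=\ell(r(x+v_1)^2)=\ell(rx^2)+2\ell(rv_1x)+\ell(\theta_1(v)).$$
This polynomial identity extends from $T$ to $W$. So $\ell(g_1)$ has symbol $\theta_1$, and likewise $\ell(g_2)$ has symbol $\theta_2$.

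\smallskip\noindent
{\it Step 3: brackets.} Let $A,A'$ have symbols $\theta,\theta'$ of degrees $d,d'$. Write $A(v)=\ell(\theta(v))+B(v)$ and $A'(v)=\ell(\theta'(v))+B'(v)$. Since $\ell(W)$ is commutative,
\begin{align*}
[A,A'](v)&=[\ell(\theta(v)),A'(v)]+[A(v),\ell(\theta'(v))]+[B(v),B'(v)]\\
&=-\partial_{\theta(v)}A'(v)+\partial_{\theta'(v)}A(v)+[B(v),B'(v)].
\end{align*}
Up to terms of degree $\leq d+d'-2$, this equals $-\ell([\theta,\theta'](v))$. Thus $-[A,A']$ has symbol $[\theta,\theta']$.

It follows that some $A\in\End V$ has symbol $\xi_k$. The degree of $A(v)$ is less than $2k+2$, so $\ell\circ\xi_k=0$.
\end{proof}

\sub{3.2 Proof of Theorem B.2}
Assume that $\Gamma\subset\GL(n,A)$. Apply Lemma \ref{symbol}, with $k=n$, to each residual representation $\rho_i$. The nilpotent normal subgroup $\cap_i\Ker\rho_i$ then contains a translation $\tau_w$ with $w_1w_2\neq0$. Taking commutators with $g_1$ and $g_2$, we see that it contains
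$$(x,y+2rw_1x+rw_1^2)\quad\text{and}\quad(x+2rw_2y+rw_2^2,y).$$
The linear parts of these affine maps generate a Zariski dense subgroup of $\SL(2)$, which is not nilpotent. This is a contradiction. \qed

\section{A Faithful Representation of $\SAut_0^{<n}\na^2_K$}

\sub{4.1 Leading coefficients}
Let $V$ be a finite-dimensional $S$-module over a field $L\supset K$. For $\delta\in P$, let $\rho_\delta:E_{\delta,J}\to\GL(V\otimes L[t])$ be homomorphisms such that $s\rho_\delta(e)s^{-1}=\rho_{s\delta}(ses^{-1})$ for $s\in S$. They define a representation $\rho$ of $\Gamma(S,P,J)$.

\begin{lemma}\label{leading}
Assume that $\rho_\delta(e)$ has positive degree in $t$ whenever $e\neq1$. Assume also that, for each reduced word $e_1\cdots e_m$ of $*_{\delta\in P}E_{\delta,J}$, the product of the leading coefficients of the $\rho(e_i)$ is nonzero. Then $\Gamma(S,P,J)$ is linear over $L(t)$.
\end{lemma}

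\begin{proof}
For $s\in S$ and $m\geq1$, the matrix $\rho(se_1\cdots e_m)$ has positive degree. So $\Ker\rho\subset S$, and the sum of $\rho$ and of the projection onto $S\subset\GL(2,K)$ is faithful.
\end{proof}

\sub{4.2 A chain for each degree}
Let $k$ be a common multiple of $3,\dots,n$. For $2\leq j<n$, set $N_j=2k/(j+1)$ and
$$Z_{j,i}=U^{\otimes|k-(j+1)i|}\qquad(0\leq i\leq N_j).$$
For $u\in U\setminus\{0\}$, define $x_u:Z_{j,i}\to Z_{j,i+1}$ as follows. If $i<N_j/2$, apply $\omega(u,\cdot)$ to each of the first $j+1$ factors. If $i\geq N_j/2$, tensor on the left by $u^{\otimes(j+1)}$. The composite $x_u^{N_j}:Z_{j,0}\to Z_{j,N_j}$ is $n_u^{\otimes k}$, where $n_u(v)=\omega(u,v)u$.

Let $D_j(u,c)$ be the endomorphism of $\oplus_iZ_{j,i}$ whose restriction to $Z_{j,i}$ is
$$\sum_{l=1}^{N_j-i}\binom{N_j-i}{l}c^l\,x_u^l.$$
The binomial formula gives, in any characteristic,
\begin{equation}\label{add}
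D_j(u,c+c')=D_j(u,c)+D_j(u,c')+D_j(u,c)D_j(u,c').
\end{equation}

\sub{4.3 Proof of Theorem C.2}
We glue both ends of all the chains to a single copy $Z$ of $U^{\otimes k}$. Thus set
$$V=Z\oplus\bigoplus_{2\leq j<n}\ \bigoplus_{0<i<N_j}Z_{j,i}.$$
View $D_j(u,c)$ as an endomorphism of $V$ by reading $Z$ as $Z_{j,0}$ at the source and as $Z_{j,N_j}$ at the target. It is zero on the summands $Z_{j',i}$ with $j'\neq j$.

The $Z$-component of the image of $D_j(u,c)$ lies in $u\otimes U^{\otimes(k-1)}$. Since $\omega(u,u)=0$, this subspace is killed by every $D_{j'}(u,c')$. Hence (\ref{add}) still holds on $V$, and $D_j(u,c)D_{j'}(u,c')=0$ for $j\neq j'$. Therefore
$$\rho_\delta:\ \prod_je_j(u,c_j)\longmapsto1+\sum_jD_j\big(u,c_jt^{(j+1)^2}\big)$$
is a homomorphism. We have $x_{\lambda u}=\lambda^{j+1}x_u$, and $sx_us^{-1}=x_{su}$ for $s\in\SL(2,K)$. By (\ref{rel}), $\rho_\delta$ only depends on $\delta=Ku$, and the family $(\rho_\delta)$ is $\SL(2,K)$-equivariant.

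Let $e=\prod_je_j(u,c_j)\neq1$, and let $j$ be the largest index with $c_j\neq0$. Then $\rho_\delta(e)$ has degree $2k(j+1)$. Its leading coefficient is $c_j^{N_j}n_u^{\otimes k}$ on $Z$ and zero on the other summands. A product $n_{u_1}\cdots n_{u_m}$ is nonzero when consecutive vectors are not proportional. So Lemma \ref{leading} applies with $L=K$. \qed

\section{Local Linearity of $\Aut_0\na^2_K$ in Characteristic $p$}

In Sections 5 and 6, $L$ is an algebraically closed extension of $K$ whose transcendence degree is infinite and larger than the cardinality of $K$. Any embedding into $L$ of a subfield of $\overline K$ extends to $\overline K$.

\sub{5.1 A linearity criterion}
Here the characteristic is arbitrary. For an embedding $\mu:K\to L$, set $U^\mu=L\otimes_{\mu}U$. A {\it tensor module} of $S\subset\GL(2,K)$ is a module
$$V=\theta\otimes U^{\mu_1}\otimes\dots\otimes U^{\mu_k},$$
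where $k\geq1$ and $\theta:S\to L^*$ is a character. Each $\delta\in\P^1_K$ defines a line in $V$ and a one-dimensional quotient of $V$, namely
$$V_\delta^+=\theta\otimes\textstyle\bigotimes_i\delta^{\mu_i}\quad\text{and}\quad V_\delta^-=\theta\otimes\bigotimes_i(U/\delta)^{\mu_i}.$$
The group $S_\delta$ acts on them by $\theta\prod_i\mu_i(b)$ and $\theta\prod_i\mu_i(a)$. The natural map $V_{\delta'}^+\to V_\delta^-$ vanishes iff $\delta'=\delta$.

\begin{Crit}
Let $\mathcal V$ be a finite nonempty family of tensor modules. Assume that, for all $\delta\in P$, $j\in J$ and $V\in\mathcal V$, there are $V'\in\mathcal V$ and an embedding $\mu:K\to L$ such that $S_\delta$ acts on $\Hom(V_\delta^-,V'^+_\delta)$ by $\mu\circ\chi_j$. Then $\Gamma(S,P,J)$ is linear over $L(t)$.
\end{Crit}

\begin{proof}
Set $M=\oplus_{V\in\mathcal V}V$. Let $\delta=Ku$ run over representatives of the $S$-orbits in $P$. For each $j$ and $V$, choose $V'$ and $\mu$ as in the statement, and a nonzero map $x:V\to V_\delta^-\to V'^+_\delta\subset M$. Let $X_{\delta,j}(e_j(u,c))$ act on $V$ as $\mu(c)x$. This defines an additive $S_\delta$-equivariant map $X_{\delta,j}:E_{\delta,j}\to\End M$. We extend the definition to all $\delta\in P$ by $S$-equivariance.

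All the operators attached to $\delta$ take their values in $\oplus_VV_\delta^+$ and kill this space. Hence
$$\rho_\delta\big((e_j)_{j\in J}\big)=1+\sum_jt^jX_{\delta,j}(e_j)$$
defines an equivariant family of homomorphisms. The leading coefficient of a nontrivial element is $X_{\delta,j}(e_j)$ for some $e_j\neq1$. For $\delta'\neq\delta$, it sends every nonzero vector of any $V_{\delta'}^+$ to a nonzero vector of some $V'^+_\delta$. So the product of the leading coefficients along a reduced word is nonzero, and Lemma \ref{leading} applies.
\end{proof}

\sub{5.2 Products of field embeddings}
The next lemma fails in characteristic zero, for instance for $\Lambda=\langle2\rangle$.

\begin{lemma}\label{balance}
Assume that $\ch K=p$, and let $\Lambda\subset K^*$ be a f.g. group. There are $m\geq1$ and embeddings $\mu_1,\dots,\mu_m:K\to L$ such that $\prod_i\mu_i(\lambda)=1$ for all $\lambda\in\Lambda$.
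\end{lemma}

\begin{proof}
Repeating the embeddings kills the torsion subgroup, so we can assume that $\Lambda$ is free, with basis $d_1,\dots,d_s$. Set $k=\overline\F_p$ and
$$X=\mathrm{Spec}\,k[d_1^{\pm1},\dots,d_s^{\pm1}]\subset\mathbb G_m^s.$$
Since $k^*$ is a torsion group, no nontrivial character of $\mathbb G_m^s$ is constant on the irreducible variety $X$.

Let $x_0\in X(k)$ and $Y=x_0^{-1}X$. The closures of the products $Y,YY,YYY,\dots$ are irreducible and increasing. They stabilize to a closed submonoid of $\mathbb G_m^s$, which is a subgroup. No nontrivial character is trivial on it, so it equals $\mathbb G_m^s$. Thus the multiplication $X^N\to\mathbb G_m^s$ is dominant for some $N$.

Embed the function field of $X^N$ in $L$. The $N$ projections give embeddings $\mu_1,\dots,\mu_N$ of $k(X)$, which we extend to $\overline K$. By dominance, the elements $y_l=\prod_i\mu_i(d_l)$ are algebraically independent. So some automorphism $\iota$ of $L$ sends each $y_l$ to $y_l^{-1}$. The $2N$ embeddings $\mu_i$ and $\iota\circ\mu_i$ have the required property.
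\end{proof}

\sub{5.3 Proof of Theorem C.1}
A f.g. subgroup of $\Aut_0\na^2_K$ lies in some $\Gamma(S,P,J)$, where $S$ is f.g., $P$ is a finite union of $S$-orbits and $J$ is finite. Choose a f.g. ring $R\subset K$ such that $S\subset\GL(2,R)$, and such that each orbit in $P$ contains a line spanned by $(0,1)$ or by $(1,c)$ with $c\in R$. Then $a(s),b(s)\in R^*$ for all $\delta\in P$ and $s\in S_\delta$.

The unit group of a f.g. domain is f.g. \cite{Sa}. Let $\mu_1,\dots,\mu_m$ be given by Lemma \ref{balance} for $\Lambda=R^*$. Let $\Psi$ be the group of characters of $R^*$ which they generate. Since $\mu_1\cdots\mu_m=1$ in $\Psi$, each element of $\Psi$ is a nonempty product of the $\mu_i$, without inverses.

Let $\mathcal X$ be the group of characters $\alpha(a,b)=\psi'(a)\psi(b)$ of $R^*\times R^*$, with $\psi,\psi'\in\Psi$. Set $\alpha^w(a,b)=\alpha(b,a)$. For $\alpha\in\mathcal X$, write $\psi/\psi'=\mu_{i_1}\cdots\mu_{i_k}$ with $k\geq1$, and set
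$$V(\alpha)=(\psi'\circ\det)\otimes U^{\mu_{i_1}}\otimes\dots\otimes U^{\mu_{i_k}}.$$
For $\delta\in P$, the group $S_\delta$ acts on $V(\alpha)_\delta^+$ by $\alpha$ and on $V(\alpha)_\delta^-$ by $\alpha^w$.

Set $\nu_k=\mu_1\cdots\mu_k\in\Psi$, so that $\nu_0=\nu_m=1$. Let $\mathcal A\subset\mathcal X$ be the finite set of all characters
$$\prod_{j\in J}(\nu_{k_j}\circ\chi_j)\,(\nu_{l_j}\circ\chi_j)^w,\qquad0\leq k_j,l_j<m.$$
It is stable under $w$. Let $\alpha\in\mathcal A$ and $j\in J$. Write $\alpha^w$ in the form above and set $\mu=\mu_{k_j+1}$. Then $\alpha'=\alpha^w\cdot(\mu\circ\chi_j)$ belongs to $\mathcal A$, and $S_\delta$ acts on $\Hom(V(\alpha)_\delta^-,V(\alpha')_\delta^+)$ by $\mu\circ\chi_j$. So the Linearity Criterion applies to the family $(V(\alpha))_{\alpha\in\mathcal A}$. \qed

\section{Linearity of $\Aut_S\na^2_K$}

Let $S\subset\SL(2,K)$. Then $a=b^{-1}$, $\chi_j=b^{j+1}$ and $\Lambda_\delta=b(S_\delta)$.

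\sub{6.1 Characters of good groups}
Call a character $\psi:\Lambda\to L^*$ {\it generic} if it maps multiplicatively independent families to algebraically independent ones. If $\Lambda$ is good, then $\lambda\mapsto\lambda^n$ is generic for every $n\geq1$.

\begin{lemma}\label{generic}
Let $\Lambda\subset K^*$ be good, with finite torsion subgroup $C$. Let $\psi$ be a generic character and let $n\geq1$. If $\psi$ and $\lambda\mapsto\lambda^n$ have Galois conjugate restrictions to $C$, then $\psi(\lambda)=\mu(\lambda^n)$ for some embedding $\mu:K\to L$.
\end{lemma}

\begin{proof}
Let $\F$ be the prime field. The group $\Lambda$ is a directed union of subgroups of the form $C\times\Z^s$. Hence, for a generic character, the kernel of the induced map $\F[\Lambda]\to L$ is generated by its intersection with $\F[C]$. So our two characters give the same kernel. Thus $\lambda^n\mapsto\psi(\lambda)$ defines an embedding of the field $\F(\Lambda^n)$, which extends to $K$.
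\end{proof}

\sub{6.2 Proof of Theorem D}
By \cite[8.4]{M}, the group $\Aut_S\na^2_K$ is not linear if some $\Lambda_\delta$ is not good or if $\sup_\delta d(\Lambda_\delta)=\infty$. Conversely, assume that all $\Lambda_\delta$ are good and that $d(\Lambda_\delta)$ is bounded. The torsion subgroup of $\Lambda_\delta$ is then cyclic, of finite order $m_\delta$.

\smallskip\noindent
{\it Proof under (a).} Let $m$ be a common multiple of the $m_\delta$, and take the modules $V_k=L\otimes_KU^{\otimes k}$ for $1\leq k\leq m$. Given $k$ and $j$, choose $k'$ with $k+k'\equiv j+1$ modulo $m$. The group $S_\delta$ acts on $\Hom(V_{k,\delta}^-,V_{k',\delta}^+)$ by $b^{k+k'}$. By Lemma \ref{generic}, this character has the form $\mu\circ\chi_j$, so the Linearity Criterion applies.

\smallskip\noindent
{\it Proof under (b).} Let $\kappa(q)$ be the colour of the prime $q$, and let $e$ bound the exponents of all primes in all $m_\delta$. Let $\mathcal N\subset\widehat\Z=\prod_q\Z_q$ be the finite set of elements $\nu$ with components
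$$\nu_q=\sum_{i=0}^e\epsilon_{\kappa(q),i}\,q^i,$$
where $\epsilon$ runs over the arrays with entries in $\{0,1,-1\}$.

Given $\nu\in\mathcal N$, $\delta$ and $j$, we claim that some $\nu'\in\mathcal N$ satisfies
\begin{equation}\label{gcd}
\gcd(\nu+\nu',m_\delta)=\gcd(j+1,m_\delta).
\end{equation}
Start from the array $\epsilon'=-\epsilon$. For each prime $q$ dividing $m_\delta$, let $i$ be its exponent in the right side, and change the entry $\epsilon'_{\kappa(q),i}$ by $\pm1$, keeping it in $\{0,1,-1\}$. These primes have distinct colours, so the changes do not interfere. Then $(\nu+\nu')_q=\pm q^i$, which proves the claim.

Every element of $\widehat\Z$ is a sum of two or three units, according to its parity. Decompose each $\nu\in\mathcal N$ in this way. To each of the finitely many terms $h$ which occur, attach an embedding $\overline K\to L$ acting on the roots of unity by $\zeta\mapsto\zeta^h$. Choose these embeddings so that their images of a transcendence basis of $K$ are jointly algebraically independent. Let $V_\nu$ be the tensor product of the modules $U^\mu$ attached to the terms of $\nu$.

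The group $S_\delta$ acts on $\Hom(V_{\nu,\delta}^-,V_{\nu',\delta}^+)$ through a character of $\Lambda_\delta$ which is a nonempty product of these embeddings. This character is generic, and it is $\zeta\mapsto\zeta^{\nu+\nu'}$ on the torsion subgroup. In characteristic zero, two characters of a cyclic group with the same kernel are Galois conjugate. By (\ref{gcd}) and Lemma \ref{generic}, the Linearity Criterion applies. \qed

\section{Jacobians of Infinite Order}

In this section $\ch K=0$ and $z\in K^*$ has infinite order. We construct a nonlinear f.g. subgroup in the group generated by $\SAut_0\na^2_K$ and the homothety $\sigma=(zx,zy)$.

\sub{7.1 A ring with enough units}
For a finite set $\mathcal K\supset\{0,1\}$ of integers with $-z\notin\mathcal K$, let $\Lambda\subset K^*$ be generated by $2$ and the elements $z+k$, $k\in\mathcal K$. Let $R\subset K$ be the ring generated by $\Lambda$. A ring homomorphism from $R$ to a field is determined by its value at $z$.

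\begin{lemma}\label{units}
One can choose $\mathcal K$ with the following property. Let $\mu,\nu_1,\nu_2,\nu_3$ be ring homomorphisms from $R$ to a field of characteristic zero, with $\mu$ injective. If the character $\nu_1\nu_2\nu_3\mu^{-3}$ of $\Lambda$ has finite order, then $\nu_1=\nu_2=\nu_3=\mu$.
\end{lemma}

\begin{proof}
Set $z_0=\mu(z)$, $z_i=\nu_i(z)$ and $Q(X)=\prod_{i=1}^3(X+z_i)$. The hypothesis gives $Q(k)=\zeta_k(k+z_0)^3$ for $k\in\mathcal K$, where the $\zeta_k$ are roots of unity. We must show that $Q=(X+z_0)^3$.

If $z$ is transcendental, take $\mathcal K=\{0,\dots,4\}$. The fourth difference of $Q$ vanishes, so $\sum_k(-1)^k\binom4k\zeta_k(k+z_0)^3=0$. As $z_0$ is transcendental, any four of these five cubes are linearly independent over $\overline\Q$. Up to a scalar they satisfy a single relation, whose coefficients are $(-1)^k\binom4k$. So the $\zeta_k$ are all equal, and the monic polynomial $Q$ is $(X+z_0)^3$.

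If $z$ is algebraic, the $z_i$ are conjugates of $z$. There are finitely many possible rational functions $Q(X)/(X+z_0)^3$. Their values at integers lie in a number field, which has finitely many roots of unity. So there is an integer $k\neq-z$ at which none of the nonconstant ones is a root of unity. Take $\mathcal K=\{0,1,k\}$.
\end{proof}

\sub{7.2 The group $\Gamma_z$}
Fix such a set $\mathcal K$. For $c\in R$ and $\lambda\in\Lambda$, set
\begin{gather*}
u(c)=(x,y+cx),\qquad u'(c)=(x+cy,y),\qquad h(\lambda)=(\lambda^{-1}x,\lambda y),\\
e(c)=(x,y+cx^2),\qquad e'(c)=(x+cy^2,y).
\end{gather*}
Let $\Gamma_z$ be generated by $\sigma$ and all these elements. Conjugation by $h(\lambda)$ multiplies the parameters of $u,u',e,e'$ by $\lambda^2,\lambda^{-2},\lambda^3,\lambda^{-3}$. Conjugation by $\sigma$ multiplies those of $e,e'$ by $z^{-1}$. The ring $R$ is generated by $\Lambda^2$, since $2z=(z+1)^2-z^2-1$, and it is also generated by $z$ and $\Lambda^3$. Therefore $\Gamma_z$ is f.g.

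The product $u(\lambda)u'(-\lambda^{-1})u(\lambda)$ equals $(-\lambda^{-1}y,\lambda x)$, which conjugates $e(c)$ to $e'(-\lambda^{-3}c)$. Since $u(\lambda)$ commutes with $e(c)$, we get
\begin{equation}\label{weyl}
u'(-\lambda^{-1})\,e(c)\,u'(\lambda^{-1})=u(-\lambda)\,e'(-\lambda^{-3}c)\,u(\lambda).
\end{equation}

Let $\Phi(c)$ be the group generated by $e(c)$ and $u'(c)e(c)u'(-c)$. For $c\neq0$, these generators lie in distinct free factors $E_\delta$, so $\Phi(c)$ is free of rank two.

\begin{lemma}\label{rigid}
Let $\rho:\Gamma_z\to\GL(V)$ be a finite-dimensional representation over an algebraically closed field $L$. There is a nonzero ideal $I\subset R$ such that $\rho(\Phi(c))$ is nilpotent for all $c\in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{weights}, there is a finite index subgroup $\Lambda_0\subset\Lambda$ such that the semisimple parts of $\rho(u(c))$, $\rho(u'(c))$ and $\rho(e(c))$ are unchanged when $c$ is multiplied by an element of $\Lambda_0$. Let $q>1$ be a power of $2$ lying in $\Lambda_0$. Then $\rho(u'(c))$ and $\rho(e(c))$ are unipotent for $c\in(q-1)R$. If $\ch L=p$, we can take $I=p^{\dim V}(q-1)R$. Assume now that $\ch L=0$.

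\smallskip\noindent
{\it Step 1: a finite-dimensional algebra.} Let $Y,Y',X,X':R\otimes_\Z L\to\End V$ be the linear extensions of $\ell\circ u,\ \ell\circ u',\ \ell\circ e,\ \ell\circ e'$. By the conjugation rules above, their kernels are ideals. So the four maps factor through a finite-dimensional quotient algebra $A$. Write $A=\prod_\mu A_\mu$, where the local factors are indexed by finitely many ring homomorphisms $\mu:R\to L$. Let $1_\mu$ be the unit of $A_\mu$.

\smallskip\noindent
{\it Step 2: if $\mu$ is injective and $\nu\neq\mu$, then $[Y'(A_\nu),X(A_\mu)]=0$.}
Let $\lambda$ run over a fixed coset of $\Lambda_0$. Then $s=\rho(u(-\lambda))_s$ and $s'=\rho(u'(-\lambda^{-1}))_s$ are constant. Applying $\ell$ to (\ref{weyl}) gives
$$\Ad(s')\exp(-\ad Y'(\lambda^{-1}))X(c)=-\Ad(s)\exp(-\ad Y(\lambda))X'(\lambda^{-3}c).$$
By linearity, this holds for all $c\in A$. Replace $\lambda$ by $q^n\lambda$. Both sides become Laurent polynomials in $q^n$, and comparing the coefficients of $q^{-n}$ yields
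\begin{equation}\label{coef}
[Y'(\lambda^{-1}),X(c)]=\tfrac12\Ad(s'^{-1}s)\,(\ad Y(\lambda))^2X'(\lambda^{-3}c).
\end{equation}

Fix $c\in A_\mu$. View both sides as functions of $\lambda$, on which $\Lambda_0$ acts by translation. The left side is the sum over $\nu$ of the functions $[Y'(1_\nu\lambda^{-1}),X(c)]$, which have generalized weights $\nu^{-1}$. Expanding $Y(\lambda)=\sum_\nu Y(1_\nu\lambda)$ shows that the right side is a sum of functions of generalized weights $\nu_1\nu_2\mu^{-3}$.

For $\nu\neq\mu$, Lemma \ref{units} shows that $\nu^{-1}$ differs on $\Lambda_0$ from every $\nu_1\nu_2\mu^{-3}$, and in particular from $\mu^{-1}$. So (\ref{coef}) implies that $[Y'((1-1_\mu)\lambda^{-1}),X(c)]=0$. This holds on every coset of $\Lambda_0$, and $\Lambda$ spans $A$. The claim follows.

\smallskip\noindent
{\it Step 3: nilpotency.} If $\mu$ is not injective, some nonzero element of $R$ vanishes in $A_\mu$. Since $R$ is a domain, some nonzero ideal $I\subset(q-1)R$ vanishes in all these factors. Let $c\in I$. For $\mu$ injective, set
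$$X_\mu=X(1_\mu c),\qquad Z_\mu=\Ad\rho(u'(c))\,X_\mu.$$
The group $\rho(\Phi(c))$ is generated by $\exp\sum_\mu X_\mu$ and $\exp\sum_\mu Z_\mu$.

Since $Y'(A)$ is commutative, Step 2 gives $Z_\mu=\exp(\ad Y'(1_\mu c))X_\mu$. For $\nu\neq\mu$, the element $X_\nu$ commutes with $X_\mu$ and with $Y'(1_\mu c)$, hence with $Z_\mu$. Also $[Z_\mu,Z_\nu]=0$, because $[X_\mu,X_\nu]=0$. Thus the nonunital algebras $B_\mu$ generated by $X_\mu$ and $Z_\mu$ commute with each other.

As $\sigma$ commutes with $u'(c)$, both $X_\mu$ and $Z_\mu$ lie in the generalized eigenspace of $\Ad\rho(\sigma)$ for the eigenvalue $\mu(z)^{-1}$. Their products of length $n$ lie in the one for $\mu(z)^{-n}$. Since $\mu(z)$ has infinite order, these products vanish for large $n$. So the commuting algebras $B_\mu$ are nilpotent. They generate a nilpotent algebra $B$, and $\rho(\Phi(c))$ lies in the nilpotent group $1+B$.
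\end{proof}

\begin{lemma}\label{jac}
The group $\Gamma_z$ is not linear over any ring.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma \ref{rigid} to each residual representation, and choose $c\neq0$ in the product of the resulting ideals. By 1.2, the free group $\Phi(c)$ would be solvable.
\end{proof}

\section{The Classification}

\sub{8.1 Proof of Theorem A}
Let $\Gamma$ be a f.g. subgroup of $G$. In case (ii), it is linear by Theorem C.1. In case (i) it is defined over a finite field, and in case (iii) its jacobians form a finite group. In both cases $\Gamma\cap\SAut_0\na^2_K$ has finite index in $\Gamma$. This subgroup is f.g., so it is linear by Theorem C.2. Inducing a faithful representation shows that $\Gamma$ is linear.

Assume now that none of (i), (ii), (iii) holds.

Suppose first that some $g\in G$ sends the origin to a point $v\neq0$. Conjugating $\SAut_0\na^2_K$ by $g$, we see that $G$ contains the stabilizer of $v$ in $\SAut\na^2_K$. The stabilizers of $0$ and of $v$ are transitive on $K^2\setminus\{0\}$ and on $K^2\setminus\{v\}$. So $G\cap\SAut\na^2_K$ is transitive and contains $\SAut_0\na^2_K$. Hence it equals $\SAut\na^2_K$. As $K$ is not algebraic over a finite field, $G$ contains one of the groups of Theorem B.

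Suppose next that $G$ fixes the origin. Then $\ch K=0$, and some $g\in G$ has a jacobian $z$ of infinite order. The homothety of ratio $z$ has the same jacobian as $g^2$, so it belongs to $G$. Thus $G\supset\Gamma_z$, and Lemma \ref{jac} applies. \qed

\sub{8.2 Proof of the Corollary}
Choose a nonconstant polynomial $r\in\mathbf m\cap K[z]$, and apply Theorem B over the field $K(z)$. The four generators and their inverses have coefficients in $K[z]$. So the group acts faithfully on $\na^3_K$, preserving the coordinate $z$. Its generators are elementary automorphisms congruent to the identity modulo $r$. Hence all its elements are tame and congruent to the identity modulo $\mathbf m$. \qed

\begin{thebibliography}{99}

\bibitem{BT} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, Ann. of Math. 97 (1973) 499--571.

\bibitem{Co} Y. Cornulier, Nonlinearity of some subgroups of the planar Cremona group, arXiv:1701.00275.

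\bibitem{DT} S. Douba and K. Tsouvalas, Matrix entries, unipotents, and linearity of amalgams, arXiv:2603.23969.

\bibitem{DS} C. Dru\c tu and M. Sapir, Non-linear residually finite groups, J. Algebra 284 (2005) 174--178.

\bibitem{EE} A. Eshmatov and F. Eshmatov, The group of unimodular automorphisms of $\mathbb C^2$ is hopfian, arXiv:1402.1101.

\bibitem{M} O. Mathieu, Linearity and nonlinearity of groups of polynomial automorphisms of the plane, arXiv:2303.07734.

\bibitem{Sa} P. Samuel, \`A propos du th\'eor\`eme des unit\'es, Bull. Sci. Math. 90 (1966) 89--96.

\bibitem{Sh} P. Shalen, Linear representations of certain amalgamated products, J. Pure Appl. Algebra 15 (1979) 187--197.

\bibitem{vdK} W. van der Kulk, On polynomial rings in two variables, Nieuw Arch. Wisk. (3) 1 (1953) 33--41.

\bibitem{We} B. A. F. Wehrfritz, Generalized free products of linear groups, Proc. London Math. Soc. 27 (1973) 402--424.

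\end{thebibliography}
\end{document}
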